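\documentclass{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\St}{\mathrm{St}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\title{Large-degree asymptotics of rational Painlev\'e-II functions beyond all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Buckingham and Miller approximated the rational Painlev\'e-II functions of degree $m$ with error $\bO(m^{-1})$ away from the boundary of a curvilinear triangle. We obtain approximations with error $\bO(e^{-cm})$ in the whole complex plane, edges and corners included. They come from formulae for the Yablonskii-Vorob'ev polynomials: a single exponential outside the triangle, a Fourier-type sum inside it and across its edges, and an integral transform of the tritronqu\'ee tau function in a fixed neighborhood of each corner. Inside the triangle we also prove that the expansion is Borel summable, and that summation reduces the error to $\bO(e^{-cm^2})$.
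\end{abstract}
\maketitle

\section{Introduction}

The inhomogeneous Painlev\'e-II equation
\begin{equation}\label{PII}
p_{yy}=2p^3+\tfrac23yp-\tfrac23m
\end{equation}
has a rational solution precisely when $m$ is an integer, and in that case it has only one \cite{Air,Mur}. This solution, together with a rational solution of the coupled system
\begin{equation}\label{sys}
u_{yy}+2u^2v+\tfrac13yu=0,\qquad v_{yy}+2uv^2+\tfrac13yv=0,
\end{equation}
is built from the \emph{Yablonskii-Vorob'ev polynomials}. These are the monic polynomials of degree $n(n+1)/2$ defined by $Q_{-1}=Q_0=1$ and
\begin{equation}\label{YV}
Q_{n+1}Q_{n-1}=yQ_n^2-6\bigl(Q_nQ_n''-Q_n'^2\bigr).
\end{equation}
For $m\ge1$ put
\begin{equation}\label{four}
\mathcal U_m=\frac{Q_m}{(-6)^{m}Q_{m-1}},\qquad
\mathcal V_m=\frac{(-6)^{m-1}Q_{m-2}}{Q_{m-1}},\qquad
\mathcal P_m=\frac{\mathcal U_m'}{\mathcal U_m},\qquad
\mathcal Q_m=\frac{\mathcal V_m'}{\mathcal V_m}.
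\end{equation}
Then $(\mathcal U_m,\mathcal V_m)$ solves \eqref{sys} and $\mathcal P_m$ solves \eqref{PII}.

Buckingham and Miller \cite{BM1} showed that, in the variable $x=(m-\frac12)^{-2/3}y$, the poles of these functions fill a curvilinear triangle $T$, the \emph{elliptic region}. Their Theorems 1 and 2 approximate the four functions with error $\bO(m^{-1})$, by elementary functions outside $T$ and by theta functions on compact subsets of $T$. In \cite{BM2} they treated a thin layer along the edges, and discs of radius $\bO(m^{-4/5})$ about the corners, where a tritronqu\'ee solution of Painlev\'e-I appears. Bertola and Bothner \cite{BB} located the zeros of $Q_n$ by a Hankel determinant method, and Bertola, Chavez-Heredia and Grava \cite{BCG} derived quantization conditions for them by exact WKB analysis; see also the survey \cite{MS}. The approximations of the functions in these works have errors that are powers of $m$, and their regions of validity leave gaps near $\partial T$.

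Here we remove the gaps and make the errors exponentially small. We work with the polynomials themselves, in the form
\begin{equation}\label{taun}
\tau_n(x):=\e^{n(n+1)/3}e^{-x^3/(36\e^2)}Q_n(\e^{-2/3}x),\qquad \e:=(n+\tfrac12)^{-1}.
\end{equation}
Since $\tau_n(e^{2\pi i/3}x)=e^{\pi in(n+1)/3}\tau_n(x)$, it is enough to study one corner, $x_c=-(9/2)^{2/3}$, and one open edge, the edge $\mathsf e$ that crosses the positive axis.

\subsection{A Fourier-type ansatz}
We first give a heuristic reason for the shape of the answer. The theta function in \cite{BM1} has a modulus that is nowhere analytic in $x$, although $\tau_n$ is entire. A theta function is a sum of Gaussians, so one may guess that $\tau_n$ is a sum of analytic terms $Z_k(x)$, and that the non-analyticity only reflects the position $k\approx\nu(x)/\e$ of the largest one. On $\mathsf e$ one has $\nu=0$. The sum should therefore stop at $k=0$, and outside $T$ that term alone should survive. At a corner the elliptic curve acquires a cusp. There we replace the sum by an integral against a Painlev\'e-I tau function.

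Such sums go back to Bonnet, David and Eynard \cite{BDE}. For Painlev\'e equations they appear, with Barnes factors, in expansions at $y=\infty$ \cite{BLMST,ILTZ}, and as formal series from topological recursion \cite{Iw,IT}.

\subsection{Summary of main results}
Throughout, $c>0$ and $C$ denote constants independent of $n$, and \emph{negligible} means $\bO(e^{-c/\e})$.

A \emph{symbol} is a formal series $f=\sum_j f^{j}\e^j$ whose coefficients $f^j$ are holomorphic and satisfy $|f^j|\le C^{j+1}j!$ locally uniformly. Its \emph{value} is the partial sum over $j\le\theta/\e$, with $\theta>0$ small and fixed. Changing $\theta$ has a negligible effect.

We write $\tau_n\simeq g$ on a set if, for large $n$, the zeros of $g$ near that set are simple and at least $1/(Cn)$ apart, and $|\tau_n/g-1|\le e^{-cn}$ outside discs of radius $e^{-cn}$ about them. By Rouch\'e's theorem, each such disc contains exactly one zero of $\tau_n$.

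We construct symbols $F$, $F_{\rm out}$ and $G$, even in $\e$, whose coefficients do not depend on $n$ and are given by recursions. The results are as follows.
\begin{itemize}
\item In a fixed neighborhood of any point $x_0\in T\cup\mathsf e$ (Theorem \ref{thm:in}),
\begin{equation}\label{sum}
\tau_n(x)\simeq\sum_{\substack{k\ge0\\|\e k-\nu(x_0)|\le\delta}}Z_k(x),\qquad
Z_k(x):=B_k\,e^{F(x,\e k)/\e^2},\qquad B_k:=\frac{\e^{k^2/2}}{(2\pi)^{k/2}}\prod_{j=0}^{k-1}j!.
\end{equation}
\item Outside any neighborhood of $\overline T$, $\tau_n\simeq e^{F_{\rm out}/\e^2}$ (Theorem \ref{thm:out}).
\item In a fixed neighborhood of $x_c$, with $\tau_{\rm I}$ the tritronqu\'ee tau function (Theorem \ref{thm:corner}),
\begin{equation}\label{int}
\tau_n(x)\simeq C_n\int_{-i\delta}^{i\delta}e^{G(x,t)/\e^2}\,\tau_{\rm I}(\e^{-4/5}t)\,dt.
\end{equation}
\item Consequently all four functions \eqref{four}, and all of their poles, are determined in the whole plane with error $\bO(e^{-cm})$ (Corollary \ref{cor}).
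\item Inside $T$ the series $F$ is Borel summable, up to an additive constant. With its Borel sum, \eqref{sum} holds up to a constant factor with $e^{-cn^2}$ in place of $e^{-cn}$ (Theorem \ref{thm:borel}).
\end{itemize}
We do not compute the constants $c$, and we prove Borel summability only inside $T$.

The proofs use the linear oscillator attached to a pole, an idea from \cite{ItN,Mas}, and WKB normal forms of the kind developed in \cite{AKT}. A formal reduction to Painlev\'e-I at a turning point is due to Kawai and Takei \cite{KT}. Our equation $\Theta(0)=0$ in \S\ref{sec:models} is modeled on the blow-up relations of \cite{BGG}. Two technical tools are placed in the appendices.

\section{Tau functions and their periods}

\subsection{The differential equations}
We treat two equations together. Let
\[
P(\lambda)=P(\lambda;x,E):=4\lambda^3+\kappa_0+\kappa(\lambda)(x\lambda+E),\qquad
(\kappa_0,\kappa)=\begin{cases}(0,2)&\text{(type I)},\\(\frac19,-\frac43\lambda)&\text{(type II)}.\end{cases}
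\]
A \emph{tau function} is a function $\tau(x)$ for which $E:=\e^2\tau'/\tau$, $Y:=-E'$ and $\mu:=\e Y'$ satisfy
\begin{equation}\label{ode}
\mu^2=P(Y),\qquad \e\mu'=\tfrac12P_\lambda(Y).
\end{equation}
These are the $\sigma$-forms of Painlev\'e-I and II, so tau functions are entire with simple zeros \cite{GLS}. In type I we write $t$ for $x$.

The function $\tau_n$ is of type II. Indeed, let $m=n+1$ and $W=\mathcal U_m\mathcal V_m$. By \eqref{YV}, $W=(\log Q_n)''-y/6$. By \eqref{sys}, $\mathcal V_m\mathcal U_m'-\mathcal U_m\mathcal V_m'$ is constant, and $\mathcal U_m'\mathcal V_m'+W^2+yW/3$ has derivative $W/3$. Fixing the constants at $y=\infty$ gives \eqref{ode} with $Y=-\e^{2/3}W$. For $p:=\e^{1/3}\mathcal P_m$ it also gives
\begin{equation}\label{pY}
Y=\tfrac16x+\tfrac12(p^2+\e p'),\qquad \mu=2Yp-\tfrac13 .
\end{equation}

At a zero $x_*$ of a tau function we can write
\[
\tau(x_*+\e s)=\text{const}\cdot e^{E_*s/\e}\sigma(s),\qquad \sigma(s)=s+\bO(s^3).
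\]
We call $(x_*,E_*)$ the \emph{data} of the zero. They determine the function $\sigma(s;x_*,E_*,\e)$, which is holomorphic in all its arguments, also at $\e=0$ (Lemma \ref{lem:growth}). At $\e=0$ the function $Y$ is elliptic or degenerate, with $Y_s^2=P(Y)$.

\subsection{The elliptic region}\label{sec:T}
Let $S(x)$ be the solution of $3S^3+4xS+8=0$ outside $T$ that behaves like $-2/x$ at infinity. We use two results of \cite{BM1}.
\begin{enumerate}
\item[(a)] \cite[\S4.3]{BM1} There is a continuous function $\Pi$ on $\overline T$, with $\Pi(0)=0$, such that for $x\in T$ the quartic $R^2=z^4+\frac23xz^2-\frac43z+\Pi$ has distinct roots and all periods of $R\,dz$ are imaginary. One root is joined to each of the others by an arc on which $R\,dz$ is imaginary. Along $\mathsf e$ one of these arcs shrinks to the point $-S/2$.
\item[(b)] \cite[Theorem 1]{BM1} Outside $T$ we have $p=-S/2+\bO(\e)$, uniformly for $x$ bounded away from the corners and at distance at least $C\e\log(1/\e)$ from $T$.
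\end{enumerate}
By (b) and \eqref{pY}, outside $T$ the triple $(Y,\mu,E)$ tends to $(Y_S,0,E_S)$, where
\[
Y_S:=-\frac1{3S},\qquad E_S:=\frac{3S^4}{64}-\frac S4-\frac{x^2}{12}.
\]
Here $Y_S$ is a double root of $P(\cdot\,;x,E_S)$.

Put $V:=4P/\kappa^2$ and $E_B(x):=\frac34\Pi-\frac1{12}x^2$. The substitution $\lambda=\frac16x+\frac12(z^2+R)$, $\mu=2\lambda z-\frac13$ identifies the curve in (a) with $\mu^2=P(\lambda;x,E_B)$. It gives
\[
\sqrt V\,d\lambda=\tfrac32R\,dz+\tfrac12\,d\log\lambda+\text{(exact)}.
\]
Hence all periods of $\sqrt V\,d\lambda$ are imaginary when $E=E_B(x)$.

At $x=E=0$ the roots of $P$ form an equilateral triangle about the origin. Number and orient its sides counterclockwise, starting with the vertical one. Let $\gamma_j$ be the cycle around side $j$ for which
\[
a_j^0:=\frac1{2\pi i}\oint_{\gamma_j}\sqrt V\,d\lambda=\frac1{\pi i}\int_{\text{side }j}\frac{3\sqrt P}{2\lambda}\,d\lambda,\qquad \sqrt{P(0)}=\tfrac13 .
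\]
Then $a_1^0+a_2^0+a_3^0=1$. Since $P(0)\ne0$, the cycles can be continued over $T$ without meeting $\lambda=0$. As real $x$ increases from $0$ to $\mathsf e$, the two conjugate roots merge at $Y_S>0$. So $\gamma_1$ shrinks to a point along $\mathsf e$. Define
\[
\nu(x):=a_1^0(x,E_B(x)).
\]
This real function vanishes on $\mathsf e$, so it is a constant multiple of the integral of $R\,dz$ over the shrinking arc in (a). It therefore has no zero in $T$, and it is positive there because $\nu(0)=\frac13$.

\subsection{Quantum periods}
Let $\tilde V:=V$ in type I and $\tilde V:=V-\e^2/(4\lambda^2)$ in type II. Let $\mathcal S=\sqrt V+\bO(\e^2)$ be the formal WKB solution of
\[
\mathcal S^2-\tfrac12\e^2\{\textstyle\int\mathcal S\,d\lambda,\lambda\}=\tilde V,
\]
where braces denote the Schwarzian derivative. When $P$ has simple roots, put $J_\gamma(x,E):=\oint_\gamma\mathcal S\,d\lambda$. This is an even symbol by Lemma \ref{lem:normal}. In type II set
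\[
a_j:=J_{\gamma_j}/(2\pi i),\qquad a:=a_1,\qquad b:=2\pi ia_2 .
\]
The residue of $\mathcal S$ at $0$ is exactly $\pm\frac12$, so $a_1+a_2+a_3=1$ to all orders.

Write $\omega_\gamma:=\partial_EJ^0_\gamma=\oint_\gamma d\lambda/\mu$ and $\eta_\gamma:=-\partial_xJ_\gamma^0=-\oint_\gamma\lambda\,d\lambda/\mu$. Legendre's relation reads
\begin{equation}\label{leg}
\eta_\gamma\omega_{\gamma'}-\eta_{\gamma'}\omega_\gamma=2\pi i\,\gamma\circ\gamma' .
\end{equation}
At the origin, $\omega_{\gamma_1}\in-i\mathbb R_+$ and $\omega_{\gamma_{j+1}}=e^{2\pi i/3}\omega_{\gamma_j}$, so $\gamma_j\circ\gamma_{j+1}=1$. Consequently
\begin{equation}\label{symp}
db^0\wedge da^0=dx\wedge dE,\qquad \Re\bigl(\partial b^0/\partial a^0\bigr)_x=\Re\bigl(2\pi i\,\omega_{\gamma_2}/\omega_{\gamma_1}\bigr)<0 .
\end{equation}

For small $\e$, the function $\sigma(s;x,E,\e)$ has a zero $s_\gamma$ near $\omega_\gamma$. Its data are
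\[
\mathcal T_\gamma(x,E)=(x,E)+\e(\omega_\gamma,\eta_\gamma)+\bO(\e^2),
\]
and they are holomorphic in $\e$.

\begin{lemma}\label{lem:lattice}
In both types, $J_\gamma(\mathcal T_{\gamma'}(x,E))=J_\gamma(x,E)-2\pi i\e\,\gamma\circ\gamma'$ as formal series.
\end{lemma}

\begin{proof}
Put $A:=4(\lambda-Y)/\kappa(\lambda)$ and $U:=\frac18P_{\lambda\lambda}(Y)-Y$, and consider the Lax pair
\[
\psi_{ss}=(\lambda+U)\psi,\qquad \e\psi_\lambda=A\psi_s-\tfrac12A_s\psi .
\]
Taylor's formula for $P$ at $Y$ gives $A^2(\lambda+U)-\frac12AA_{ss}+\frac14A_s^2=V$. The compatibility condition is $dV/ds=\e A$, and it holds because $E'=-Y$.

Thus $\Psi=(\psi,\psi_s)$ solves a system $\e\Psi_\lambda=\mathbf A\Psi$, where $\mathbf A$ is holomorphic in $\e$ and has eigenvalues $\pm\sqrt V$. Along $\gamma$ this system has a unique formal invariant line belonging to $\sqrt V$. Let $I$ be $\e$ times the logarithm of its formal holonomy, defined modulo $2\pi i\e$. Integration in $s$ is a gauge transformation that is holomorphic in $\lambda$ and $\e$, so $I$ does not depend on $s$.

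When $|Y|$ is large, $\phi=A^{-1/2}\psi$ satisfies $\e^2\phi_{\lambda\lambda}=\hat V\phi$ with
\[
\hat V=V+\frac{2\e\mu}{\kappa\,(Y-\lambda)}+\e^2\Bigl(\frac{\ell^2}4-\frac{\ell_\lambda}2\Bigr),\qquad \ell:=\frac{A_\lambda}A .
\]
The WKB period of this equation equals $I$ modulo $\pi i\e$. At a zero of $\tau$ the pole of $E$ in $V$ cancels the pole of $\mu/Y$. So $\hat V$ is holomorphic there, and its value is $\tilde V$ evaluated at the data of the zero. Hence the increment of $J_\gamma$ lies in $\pi i\e\mathbb Z$. Its first-order term is given by \eqref{leg}.
\end{proof}

\subsection{Degenerations}
Let $\St(\nu)=\nu\log\nu-\nu-\e^2/(24\nu)+\cdots$ be the Stirling series of
\[
\Lambda(\nu):=\e\log\bigl[(2\pi)^{-1/2}\e^{\nu/\e}\,\Gamma(\nu/\e+\tfrac12)\bigr].
\]
For $\nu>0$ it is a symbol whose value differs negligibly from $\Lambda(\nu)$. It satisfies $\St(\nu+\e)-\St(\nu)=\e\log(\nu+\frac12\e)$.

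\begin{lemma}\label{lem:degen}
{\rm(a)} For $x_0\in\mathsf e$, both $a$ and $b-\St(a)$ extend as symbols to a neighborhood of $(x_0,E_B(x_0))$, and $\partial_Ea^0\neq0$ there.

{\rm(b)} Let $\lambda_c=x_c/9$ and $E_c=-9\lambda_c^2$. Near $(x_c,E_c)$ there are even symbols $t(x,E)$ and $E^{\rm I}(x,E)$ that carry the periods $J_\gamma$ of type II, for cycles near $\lambda_c$, to those of type I. At $(x_c,E_c)$ and $\e=0$ we have $t=E^{\rm I}=0$, $\partial_Et\ne0$, and
\begin{equation}\label{qalpha}
-\bigl(\partial E^{\rm I}/\partial t\bigr)_x=7\cdot2^{-4/5},\qquad
\bigl(\partial t/\partial x\bigr)_{E^{\rm I}}=2^{1/15}3^{-1/3}=:\alpha_1 .
\end{equation}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:normal}, a symbol $w(\lambda)$ transforms $\tilde V$ near the double root into $\frac14w^2-\tilde a$. Then $\mathcal S\,d\lambda=\mathcal S_W\,dw$, where $\mathcal S_W$ belongs to this Weber potential. Its period around both turning points is $\pm2\pi i\tilde a$. After replacing $w$ by $iw$ if necessary, $\tilde a=a$. Also $\partial_Ea^0=\omega_{\gamma_1}/(2\pi i)$ is a nonzero residue.

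Cut $\gamma_2$ at the two points above a fixed point $\lambda_*$ near the double root. One part stays away from the merging roots and contributes a symbol. The other part circles one Weber turning point. By the known formula for the Voros coefficient of the Weber equation \cite{Tak}, it contributes
\[
\pm\bigl[\St(a)+\tfrac12w^2-2a\log w+\cdots\bigr]_{w=w(\lambda_*)} .
\]
The dots stand for the termwise integral from $\infty$ of the remaining terms of $2\mathcal S_W$. By homogeneity, $\mathcal S_W/w$ is a symbol in $a/w^2$ with small parameter $\e/w^2$. So the dots form a symbol near $a=0$. The sign is $+$ by \eqref{symp}.

(b) At $(x_c,E_c)$ we have $V=9(\lambda-\lambda_c)^3/\lambda^2$. Lemma \ref{lem:normal} transforms $\tilde V$ into $4w^3+2tw+2E^{\rm I}$, and this preserves the periods. At the base point we may take
\[
w=\alpha(\lambda-\lambda_c)\Bigl(1-\frac{2(\lambda-\lambda_c)}{7\lambda_c}+\cdots\Bigr),\qquad \alpha>0,\quad 4\alpha^5\lambda_c^2=9 .
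\]
Varying the parameters gives $-3\,dx-3\,dE/\lambda=w'^2\,(2w\,dt+2\,dE^{\rm I}+\bO(w^2))$. Hence
\[
dE^{\rm I}=-\frac{3}{2\alpha^2}\Bigl(dx+\frac{dE}{\lambda_c}\Bigr),\qquad
dt=-\frac{3}{14\alpha^3\lambda_c}\Bigl(8\,dx+\frac{dE}{\lambda_c}\Bigr),
\]
which gives \eqref{qalpha}.
\end{proof}

\section{Construction of the local models}\label{sec:models}

We now replace the coordinate $E$ by a new coordinate $u$, and introduce a symbol $\beta$ and a kernel $K(r)$. There are two cases.

\smallskip\noindent\emph{Case S.} The base point is $(x_0,E_B(x_0))$ with $x_0\in T\cup\mathsf e$. Put $u=\nu:=a$ and $\beta:=b-\St(a)$. The variable $r$ runs over $\mathbb Z+\frac12$, the measure $dr$ is counting measure, and
\[
K(r):=(-1)^{r-1/2}\prod_{j=\frac12,\frac32,\dots,|r|-1}(\nu+\e j\operatorname{sgn}r)^{|r|-j}.
\]
Thus $K(\pm\frac12)=\pm1$ and $K(r+1)K(r-1)=(\nu+\e r)K(r)^2$.

\smallskip\noindent\emph{Case I.} The base point is $(x_c,E_c)$. Put $u:=t$ and $\beta:=-E^{\rm I}$. The variable $r$ runs over $i\mathbb R$, and $K(r):=\sigma^{\rm I}(r;t,E^{\rm I},\e)$ is the $\sigma$-function of type I.

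\smallskip
In both cases $E$ and $\beta$ are even symbols in $(x,u)$. By \eqref{leg} and Lemma \ref{lem:degen}, the form $E^0dx+\beta^0du$ is closed, and $\partial_x\beta^0=\partial_uE^0\ne0$.

Let $q$ be the value of $\partial_u\beta^0$ at the base point. For parameters near the base point and some $\delta_0>0$,
\begin{equation}\label{gauss}
|e^{qr^2/2}K(r)|\le Ce^{-c|r|^2}\qquad\text{when } |\e|(1+|r|)\le\delta_0 .
\end{equation}
In Case S this holds because $K$ has $\frac12(r^2-\frac14)$ factors close to $\nu$, and $|\nu e^q|<1$ by \eqref{symp}. In Case I it follows from $q>0$ and Lemma \ref{lem:growth}(c).

At the base point and $\e=0$, the function $\vartheta(h):=\int e^{qr^2/2+hr}K(r)\,dr$ has a simple zero at $h=0$. In Case S, Jacobi's identity gives $\vartheta'(0)=e^{q/8}\prod_{j\ge1}(1-(\nu e^q)^j)^3$. In Case I we have $K(r)=r$.

Given a symbol $F(x,u)$ with $dF^0=E^0dx+\beta^0du$, define the formal series
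\begin{equation}\label{Theta}
\Theta(s):=\int\exp\Bigl(\frac{F(x+\e s,u+\e r)-F(x,u)-\e sE-\e r\beta}{\e^2}\Bigr)K(r)\,dr .
\end{equation}
Its coefficients are entire in $s$.

\begin{proposition}\label{prop:model}
Near the base point there is an even symbol $F$, unique up to an additive series in $\e$, such that
\begin{equation}\label{identity}
\Theta(s)=\Theta'(0)\,\sigma(s;x,E,\e),\qquad \Theta'(0)\ne0,
\end{equation}
where $\sigma$ is of type II. The derivatives $F_u$ and $F_x$ are determined recursively by $\Theta(0)=0$ and $\Theta''(0)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: solving $\Theta(0)=0$.} Write $F_u=\beta+\e h$. At $s=0$ the exponent in \eqref{Theta} is
\[
rh+\sum_{j\ge0}\frac{r^{j+2}}{(j+2)!}(\e\partial_u)^j(\beta_u+\e h_u).
\]
We work in the Banach algebra of Appendix \ref{app:symbols}. By \eqref{gauss} and Cauchy's estimate, $\|e^{qr^2/2}K(r)\|\le Ce^{-c|r|^2}$. By \eqref{expbound}, the terms with $j\ge1$ contribute a factor of norm at most $e^{o(1)(1+|r|^2)}$ as the algebra is shrunk. The term with $j=0$ differs from $\frac12qr^2$ by $o(1)|r|^2$.

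So $h\mapsto\Theta(0)$ is holomorphic on the unit ball, and by dominated convergence it is uniformly close to $\vartheta(h)$. Hence $h\mapsto h-\Theta(0)/\vartheta'(0)$ is a contraction of a small ball. Its fixed point is a symbol. The symmetry $(\e,r)\mapsto(-\e,-r)$ and uniqueness show that $h$ is odd in $\e$.

Integrate in $u$ to obtain an even symbol $F$ with the prescribed $F^0$. The same estimates, with $r\partial_u+s\partial_x$ in place of $r\partial_u$, show that $\Theta$ is a symbol. The leading term of $\Theta'(0)$ at the base point is $\partial_x\beta^0\,\vartheta'(0)\ne0$.

\emph{Step 2: passing to another zero.} Suppose for the moment that $P$ has simple roots. Let $(x',u')$ be the coordinates of $\mathcal T_\gamma(x,E)$. We claim that the measure $e^{-r\beta/\e}K(r)\,dr$, regarded as a measure in the variable $u+\e r$, only acquires a constant factor when $(x,u)$ is replaced by $(x',u')$.

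In Case I the density is the type I tau function with a zero having data $(t,E^{\rm I})$. Two periods form a coordinate system, so Lemmas \ref{lem:lattice} and \ref{lem:degen}(b) show that $(x,E)\mapsto(t,E^{\rm I})$ intertwines the maps $\mathcal T_\gamma$ of the two types. Thus the tau function is unchanged, and the contour can be translated.

In Case S, Lemma \ref{lem:lattice} shows that the group of maps $\mathcal T_\gamma$ is generated by
\begin{equation}\label{shifts}
(\nu,\beta)\mapsto(\nu,\beta+2\pi i\e)\qquad\text{and}\qquad
(\nu,\beta)\mapsto\bigl(\nu+\e,\ \beta-\e\log(\nu+\tfrac12\e)\bigr).
\end{equation}
The first changes the sign of the measure. For the second, the recurrence for $K$ shows that $(\nu+\frac12\e)^rK(r;\nu+\e)$ is proportional to $K(r+1;\nu)$.

It follows that $e^{Es/\e}\Theta$ transforms, up to constant factors, exactly as $e^{Es/\e}\sigma$ does. Therefore $D:=\partial_s\log(\Theta/\sigma)$ satisfies
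\begin{equation}\label{cov}
D(s+s_\gamma;x,E)=D(s;\mathcal T_\gamma(x,E)).
\end{equation}

\emph{Step 3: a Liouville argument.} By Step 1 all coefficients of $D$ are regular at $s=0$. By \eqref{cov} they are regular on the whole period lattice. The leading coefficient is elliptic, and any other pole of it would be a zero of $\Theta^0$ and have positive residue. So there are no other zeros, and all coefficients of $D$ are entire in $s$.

Let $D^j$ be the first nonzero coefficient. It is elliptic, hence equal to a function $\phi(x,E)$ independent of $s$. At the next order, \eqref{cov} gives
\[
D^{j+1}(s+\omega_\gamma)-D^{j+1}(s)=\phi_x\omega_\gamma+\phi_E\eta_\gamma .
\]
Then $\partial_sD^{j+1}$ is constant, and \eqref{leg} forces $\phi_E=0$. Subtract $\e^j\phi(x+\e s)$, which also satisfies \eqref{cov}, and repeat. We find $D=\phi(x+\e s;\e)$, where $\phi=D|_{s=0}$ is an odd symbol independent of $u$.

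Replacing $F$ by $F-\e\int\phi\,dx$ makes $D=0$, which is \eqref{identity}. By analyticity, it also holds where $P$ has multiple roots. Finally, the two equations in the statement determine $dF$ order by order, which gives uniqueness.
\end{proof}

\begin{lemma}\label{lem:numeric}
Replace the symbols in \eqref{Theta} by their values. Restrict $r$ to a range that contains $|r|\le\delta'/\e$ and lies in $|r|\le\delta_0/(3\e)$, with $\delta'>0$ fixed. Then \eqref{identity} holds with negligible error for $|s|\le\e^{-1/3}$, uniformly near the base point.
\end{lemma}

\begin{proof}
Fix the order of truncation $N=\lfloor\theta/\e_1\rfloor$ and the range of $r$ that belong to $\e=\e_1$, and let $\e$ be complex. For $|\e|\le\min(2\e_1,\delta_0/(1+|r|))$ the integrand is holomorphic in $\e$ and bounded by $Ce^{C|s|^2-c|r|^2}$.

By Cauchy's estimate, the part $|r|>\delta'/\e_1$ contributes $\bO(e^{-c/\e_1^2})$ to each of the first $N$ terms of the Taylor series, evaluated at $\e_1$. So, up to this error, the two sides of \eqref{identity} agree to order $N-2$. Both are bounded by $e^{C(1+|s|^2)}$ for $|\e|\le2\e_1$, by Lemma \ref{lem:growth}. The Schwarz lemma gives an error $\bO(2^{-N}e^{C|s|^2})$, which is negligible.
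\end{proof}

By uniqueness, the symbols of Case S fit together into a single symbol $F(x,\nu)$ on a simply connected neighborhood of $\{(x,\nu(x)):x\in T\cup\mathsf e\}$. Its additive constant will be fixed in \S\ref{sec:out}. From now on the symbol of Case I is called $G$.

\section{Analysis inside $T$ and near its edges}\label{sec:in}

\begin{theorem}\label{thm:in}
For every $x_0\in T\cup\mathsf e$ and every sufficiently small $\delta>0$, formula \eqref{sum} holds on a disc about $x_0$ that does not depend on $n$.
\end{theorem}

\begin{proof}
Let $g$ denote the sum in \eqref{sum}. We prove here that $\tau_n\simeq C_ng$, with $C_n$ independent of $x_0$. In \S\ref{sec:out} we show that $C_n$ can be taken to be $1$.

Put $\mathsf b(x,\nu):=\beta(x,\nu)+\Lambda(\nu)$. Define the \emph{defect} of a point $(x,\nu)$ to be the class of
\[
\Bigl(\frac\nu\e-\frac12,\ \frac{\mathsf b}{2\pi i\e}-\frac12\Bigr)\quad\text{in }(\mathbb C/\mathbb Z)^2 .
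\]
A \emph{node} is a point with $\nu>0$ and defect zero. The data of a zero of $\tau_n$ determine a point $(x,\nu)$, and hence a defect.

\emph{Step 1: a zero near the origin has negligible defect.} By the rotational symmetry and the simplicity of the zeros, $Q_n(0)=0$ exactly when $n\equiv1\pmod3$. In that case the data of this zero are $(0,0)$. Otherwise $E(0)=Y(0)=0$. By \eqref{pY}, $\mu(0)=-\frac13$ if $n\equiv2$, and $\mu(0)=\frac13$ if $n\equiv0$, since $p$ then has a pole with residue $\e$.

The limiting equation $Y_s^2=4Y^3+\frac19$ is solved by $\wp$. Its real period is $\omega=\omega_{\gamma_2}-\omega_{\gamma_3}>0$; let $\eta$ be the corresponding quasi-period. At the $3$-torsion point $\omega/3$ we have $\wp=\wp''=0$ and $\wp'=-\frac13$. The duplication formula then gives $\zeta(\omega/3)=\eta/3$.

So in all three cases $\tau_n$ has a zero with data $\frac13j\e(\omega,\eta)+\bO(\e^2)$, where $j\in\{0,\pm1\}$ and $j\equiv1-n\pmod3$. By \eqref{leg}, at this zero
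\[
\e^{-1}(a_1,a_2,a_3)=\tfrac13(n+\tfrac12)(1,1,1)+\tfrac13j\,(-2,1,1)+\bO(\e).
\]
Each entry is $\frac12+\bO(\e)$ modulo $1$.

The rotation $(x,E)\mapsto(e^{2\pi i/3}x,e^{-2\pi i/3}E)$ permutes the $a_i$ cyclically. It takes this zero to a zero of $\tau_n$, which is its image under some $\mathcal T_\gamma$. By Lemma \ref{lem:lattice}, the three numbers $a_i/\e$ are therefore congruent modulo $1$, up to a negligible error. Their sum is $n+\frac12$. Hence each of them is negligibly close to $\mathbb Z+\frac12$.

\emph{Step 2: nodes.} Let $\mathcal K\subset T\cup\mathsf e$ be a compact set that contains $0$ and a relative neighborhood of $x_0$, and whose points are joined to $0$ by paths in $\mathcal K$ of bounded length. Put $L:=\log(1/\e)$.

The function $\nu(x)$ solves $\Re\beta^0(x,\nu)+\nu\log\nu-\nu=0$. The left side has $\nu$-derivative at most $-c$, so $\nu(x)$ is Lipschitz on $\mathcal K$.

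Given $x\in\mathcal K$, choose $\nu\in\e(\mathbb Z_{\ge0}+\frac12)$ within $\e$ of $\nu(x)$. Then $\Re\mathsf b(x,\nu)=\bO(\e L)$, while $|\partial_x\mathsf b|\ge c$. So there is a node within $\bO(\e L)$ of $(x,\nu(x))$. Any such node is reached from the origin by a chain of $\bO(1/\e)$ nodes, with steps of length $\bO(\e L)$.

\emph{Step 3: transport of the defect.} Suppose that $\tau_n$ has a zero $(x_*,\nu_*)$ negligibly close to one node of the chain. Negligibly close to the next node there is a point $(x',\nu')$ with exactly the same defect. Write $x'=x_*+\e s'$ and $\nu'=\nu_*+\e j$, where $j$ is an integer and $s',j=\bO(L)$.

The functional equation of $\Gamma$ shows that $\beta$ changes between these points according to \eqref{shifts}. Shifting $r$ in \eqref{Theta} therefore gives
\[
\Theta(s'+s;x_*,\nu_*)=C'e^{(E'-E_*)s/\e}\,\Theta(s;x',\nu'),
\]
with corresponding ranges of summation. Comparing a single term gives $\log|C'|=\bO(L^3)$, because the factors of $K$ involved have modulus between $\e/2$ and $C$.

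Apply Lemma \ref{lem:numeric} at both points. For $|s|\le1$ it shows that $\tau_n(x'+\e s)$ is a constant multiple of $e^{E's/\e}(\sigma(s;x',E',\e)+\bO(e^{-c/\e}))$. So $\tau_n$ has a zero negligibly close to $(x',\nu')$. Each step thus changes the defect by an additive amount $\bO(e^{-c/\e})$, with uniform constants. By Step 1, $\tau_n$ has a zero negligibly close to every node in question.

\emph{Step 4: comparison near $\mathcal K$.} Let $(x',\nu')$ be a node. The weights $e^{-r\beta/\e}K(r)$ are proportional to $B_k$, where $\e k=\nu'+\e r$. Indeed, both sequences satisfy $B_{k+1}B_{k-1}=\e kB_k^2$, and the node condition says that they have the same ratio at $r=\pm\frac12$. The weights vanish for $k<0$. Hence $g(x'+\e s)$ is a multiple of $e^{E's/\e}\Theta(s)$.

By Lemma \ref{lem:numeric}, Step 3 and Lemma \ref{lem:growth}(a), both $g$ and $\tau_n$ are multiples of
\[
e^{E's/\e}\bigl(\sigma(s;x',E',\e)+\bO(e^{-c/\e})\bigr),\qquad |s|\le\e^{-1/3}.
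\]
The lower bound in Lemma \ref{lem:growth}(a) gives $\tau_n\simeq\text{const}\cdot g$ on this disc. The constants on overlapping discs agree up to a negligible relative error. So $\tau_n\simeq C_ng$ within distance $\frac12\e^{2/3}$ of $\mathcal K$. This completes the argument when $x_0\in T$.

\emph{Step 5: the exterior side of the edge.} Let $x_0\in\mathsf e$. The harmonic function $\Re\beta^0(x,0)$ has nonzero gradient and vanishes on $\mathsf e$. By the equation for $\nu(x)$ in Step 2 it is positive in $T$, so it is negative outside $T$.

Since $B_{k+1}/B_k\le(\e(k+1))^{k+1/2}$, for small $\delta$ we have
\begin{equation}\label{ratio}
|Z_{k+1}/Z_k|\le\tfrac13\exp\bigl(\Re\beta^0(x,0)/\e\bigr).
\end{equation}
Consider the part of a fixed neighborhood of $x_0$ that lies at distance at least $\frac14\e^{2/3}$ from $T$. There $\e^2(\log(\tau_n/g))'$ is holomorphic and bounded, by \eqref{ratio} and \S\ref{sec:T}(b). By Step 4 it is negligible on the side facing $T$. By the two-constants theorem it is negligible in a smaller fixed neighborhood. Integration gives $\tau_n\simeq C_ng$ there.
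\end{proof}

\section{Analysis outside $T$}\label{sec:out}

Eliminating $E$ from \eqref{ode} gives
\begin{equation}\label{P34}
\e\mu'=\frac{\mu^2-\frac19}{2Y}+4Y^2-\frac23xY,\qquad \mu=\e Y'.
\end{equation}
At $(Y,\mu)=(Y_S,0)$ the right side vanishes, and its derivative in $Y$ is
\[
\varkappa^2:=\tfrac12P_{\lambda\lambda}(Y_S)=\tfrac16(9S^2+4x).
\]
This is nonzero outside $\overline T$. By the implicit function theorem in the algebra of Appendix \ref{app:symbols}, the unique formal solution with leading term $Y_S$ is a symbol there. It is even in $\e$. Let $E_{\rm out}=E_S+\bO(\e^2)$ be the symbol obtained from it through $\mu^2=P(Y)$.

\begin{theorem}\label{thm:out}
The symbol $E_{\rm out}$ has a primitive
\[
F_{\rm out}(x)=-\tfrac1{36}x^3+\bigl(\tfrac12-\tfrac18\e^2\bigr)\log x+\bO(x^{-1}),\qquad x\to\infty,
\]
and $\tau_n=e^{F_{\rm out}/\e^2}(1+\bO(e^{-cn}))$ uniformly outside any neighborhood of $\overline T$.
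\end{theorem}

\begin{proof}
On a small exterior disc near $\mathsf e$, \S\ref{sec:in} and \eqref{ratio} show that $\e^2\tau_n'/\tau_n-F_x(x,0)$ is negligible. So $F_x(x,0)$ is a formal solution with leading term $E_S$, and it equals $E_{\rm out}$.

By \S\ref{sec:T}(b), the difference $\e^2\tau_n'/\tau_n-E_{\rm out}$ is bounded on compact subsets of the exterior. It is negligible on one disc, so by the two-constants theorem it is negligible on every such compact set.

Near infinity, $\e^2\tau_n'/\tau_n=-\frac1{12}x^2+(\frac12-\frac18\e^2)x^{-1}+\bO(x^{-2})$. Comparing Laurent coefficients on a large circle shows that $E_{\rm out}$ has the same form. The maximum principle extends the estimate to $x=\infty$. Integrate from there, using that $Q_n$ is monic.
\end{proof}

We now fix the additive constant in $F$ by requiring $F(x,0)=F_{\rm out}(x)$ near $\mathsf e$. The branch of $\log x$ has no effect on $Z_k$, because $\e^{-2}(\frac12-\frac18\e^2)=\frac12n(n+1)$. Since $B_0=1$, comparison at an exterior point gives $C_n=1+\bO(e^{-cn})$ in \S\ref{sec:in}. This finishes the proof of Theorem \ref{thm:in}.

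\section{Analysis near a corner}

The tritronqu\'ee solution of $\mathrm Y''=6\mathrm Y^2+\mathrm t$ satisfies
\begin{equation}\label{tri}
\mathrm Y(\mathrm t)=-(-\mathrm t/6)^{1/2}\bigl(1+\bO(\mathrm t^{-5/2})\bigr),\qquad \mathrm t\to\infty,
\end{equation}
in closed subsectors of $|\arg(-\mathrm t)|<4\pi/5$ \cite{Kap}. Let $\tau_{\rm I}$ be its tau function, of type I with $\e=1$. Then $\tau_{\rm I}(\e^{-4/5}t)$ is a tau function of type I with parameter $\e$. We denote its associated functions by $E^{\rm I}(t)$, $Y^{\rm I}(t)$ and $\mu^{\rm I}(t)$.

\begin{theorem}\label{thm:corner}
For every sufficiently small $\delta>0$, formula \eqref{int} holds on a disc about $x_c$ that does not depend on $n$. The constant $C_n$ is found by comparison with Theorem \ref{thm:out} at any fixed point $x<x_c$ of this disc.
\end{theorem}

\begin{proof}
Let $g$ denote the integral in \eqref{int}, and let $E_g,Y_g,\mu_g$ be formed from $g$ as from a tau function.

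\emph{Step 1: base points.} Fix a small $\varrho>0$ and take $\delta\ll\varrho^4$. Call a point $t$ with $|t|\le\delta$ \emph{good} if $|Y^{\rm I}(t)|\le M\varrho^2$, with $M$ as in Lemma \ref{lem:growth}. If $\mathrm t_0$ is a regular point of $\mathrm Y$, then $Y^{\rm I}$ and $E^{\rm I}$ tend to zero at $t=\e^{4/5}\mathrm t_0$. So by Lemma \ref{lem:growth}(b,c) the good points are $\bO(\e)$-dense, and at good points
\[
|E^{\rm I}(t)|\le\varrho^6,\qquad |E^{\rm I}(t)-E^{\rm I}(t')|\le C\varrho^2|t-t'|+\bO(\e).
\]
For good $t$, let $X(t)$ solve $G^0_t(X,t)+E^{\rm I}(t)=0$. By \eqref{qalpha},
\[
\bigl|\alpha_1(X(t)-X(t'))-(t-t')\bigr|\le\tfrac14|t-t'|+\bO(\e).
\]
It follows that every $x$ in a small fixed disc $D_0$ about $x_c$ is within $\bO(\e)$ of some $X(t)$ with $|t|\ll\delta$. Indeed, if $|x-X(t)|$ is much larger than $\e$, then a good point next to $t+\alpha_1(x-X(t))$ halves it.

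\emph{Step 2: $g$ is an approximate tau function.} Let $t$ be such a point, and put $\xi:=(t,Y^{\rm I}(t),\mu^{\rm I}(t))$ and $X:=X(t)$. Write the type I tau function at $t+\e r$ as a constant times $e^{E^{\rm I}r/\e}\Sigma(r;\xi,\e)$, where $\Sigma(0)=1$. Translate the contour so that it passes through $t$. We find that $g(X+\e s)$ is a constant times $e^{G^0_xs/\e}\,\Xi(s)$, where
\[
\Xi(s):=\int\exp\Bigl(\frac{G(X+\e s,t+\e r)-G(X,t)-\e sG^0_x(X,t)+\e rE^{\rm I}}{\e^2}\Bigr)\Sigma(r;\xi,\e)\,dr .
\]
By Lemma \ref{lem:growth}(c), for bounded $s$ the integrand is $\bO(e^{-c|r|^2})$, and the ends of the contour contribute $\bO(e^{-c/\e^2})$. So $\Xi$ is bounded for bounded $s$. For small $\varrho$, the value $\Xi(0)$ is close to $\int e^{qr^2/2}dr\ne0$.

Now regard $\Xi$ as a formal series, with $\xi$ a free parameter near $0$. If the type I cubic has simple roots, then $\Sigma$ has a zero at a finite value of $r$. Recentering there turns $\Xi$ into the series $\Theta$ of Case I, up to a translation and an exponential factor. By Proposition \ref{prop:model}, $e^{G^0_xs/\e}\Xi$ formally satisfies both equations \eqref{ode} of type II.

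After denominators are cleared, these are identities between coefficients that are holomorphic in $\xi$. So they hold for all $\xi$ near $0$. The proof of Lemma \ref{lem:numeric} turns them into estimates. Thus $g$ satisfies \eqref{ode} on $D_0$ with error $\bO(e^{-c_0/\e})$ wherever $|\Xi|$ is bounded below.

The functions $\Xi$ form a normal family with no zero limit. Hence each point of $D_0$ is the center of a circle, of radius between $\e$ and $2\e$, on which $|\Xi|$ is bounded below. On these circles $E_g$, $Y_g$ and $\mu_g$ are bounded by a constant that depends only on $D_0$.

\emph{Step 3: comparison at one point.} Near the corner, $\varkappa^2\sim-C(x_c-x)^{1/2}$ with $C>0$. So $\zeta(x):=\int_{x_c}^x\varkappa\,dx$ behaves like an imaginary multiple of $(x_c-x)^{5/4}$. For real $x_1<x_c$ close to $x_c$, let $\Gamma_1$ be the arc through $x_1$ on which $\zeta-\zeta(x_1)$ runs over $[-\ell,\ell]$. We can choose $\ell>0$ independently of $x_1$ so that $\Gamma_1$ lies in $D_0$ and in the exterior sector $|\arg(x_c-x)|<\pi/2$.

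On $\Gamma_1$ we have $(Y,\mu)\to(Y_S,0)$ for $\tau_n$, by \S\ref{sec:T}(b). The same is true for $g$, as we now check. The leading part of the map in Lemma \ref{lem:degen}(b) sends $(x,E_S(x))$ to a point with $t\sim\alpha_1(x-x_c)$, at which the type I cubic has a double root. This root is $-(-t/6)^{1/2}$, because $Y_S<\lambda_c$ for $x<x_c$ and $w'>0$.

By \eqref{tri}, $Y^{\rm I}(t)$ tends to this root and $X(t)=x+\bO(\e^2)$. So $\Sigma$, and therefore $\Xi$, tends to a Gaussian. Then $\mu_g$ and $\e\mu_g'$ tend to zero, and $E_g\to E_S$. By Step 2, $Y_g$ tends to the double root $Y_S$.

Subtract the two copies of \eqref{P34}, and put $\Delta_\pm:=\varkappa(Y-Y_g)\pm(\mu-\mu_g)$. On $\Gamma_1$,
\[
\e\frac{d\Delta_\pm}{d\zeta}=\pm\Delta_\pm+o(1)\bigl(|\Delta_+|+|\Delta_-|\bigr)+\bO(e^{-c_0/\e}).
\]
Integrate each equation from the end of $\Gamma_1$ from which its homogeneous solution decays. This gives $\Delta_\pm(x_1)=\bO(e^{-c_1/\e})$ with $c_1:=\frac12\min(c_0,\ell)$. The exponent $c_1$ does not depend on $x_1$. The same bound for $E-E_g$ follows from $\mu^2=P(Y)$, since $Y_S\ne0$.

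\emph{Step 4: comparison on a disc.} Circles from Step 2 whose centers are $\e$ apart intersect. So $x_1$ is joined to the circle about any $x$ by a path of length $\bO(|x-x_1|+\e)$ on which $E_g,Y_g,\mu_g$ are bounded. On such a path apply Gr\"onwall's inequality to the system
\[
E'=-Y,\qquad \e Y'=\mu,\qquad \e\mu'=\tfrac12P_\lambda(Y).
\]
It gives $E-E_g=\bO(e^{(C|x-x_1|-c_1)/\e})$, where $C$ depends only on $D_0$.

Choose $x_1$ with $|x_1-x_c|<c_1/(4C)$, and let $|x-x_c|<c_1/(4C)$. Then $\tau_n/g$ is constant on all the circles, up to a negligible relative error. Inside them, the maximum principle and the lower bound for $\tau_n$ in Lemma \ref{lem:growth}(a) give $\tau_n\simeq C_ng$.
\end{proof}

\begin{corollary}\label{cor}
The $x$-plane is covered by finitely many fixed open sets, on each of which one of Theorems \ref{thm:in}--\ref{thm:corner}, or a rotation of it, applies. Substitute the resulting approximations of $Q_{m-2}$, $Q_{m-1}$ and $Q_m$ into \eqref{four}. This gives $\mathcal U_m$ and $\mathcal V_m$ with relative error $\bO(e^{-cm})$, and $\mathcal P_m$ and $\mathcal Q_m$ with absolute error $\bO(e^{-cm})$. The estimates are uniform outside discs of radius $e^{-cm}$ about the zeros of the approximations. Each of these discs contains exactly one zero of the corresponding polynomial, and there are no other zeros.
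\end{corollary}

\begin{proof}
Use the compactness of $\overline T$, and note that the three scalings of $y$ differ by factors $1+\bO(1/m)$. For the logarithmic derivatives apply Cauchy's estimate, after decreasing $c$.
\end{proof}

\section{Borel summation inside $T$}

Call a symbol \emph{summable} if its Borel transform continues, with exponential growth, to a half-strip about $\mathbb R_+$, locally uniformly in the variables. By Nevanlinna's theorem \cite{Sok}, this is equivalent to being the uniform Gevrey expansion of a function holomorphic for $\Re(1/\e)>C$. That function is unique and equals the Borel sum.

Summability is preserved by composition, by the implicit function theorem, by integration, and by differentiation, including differentiation in $\e$. Formal identities between summable symbols hold exactly for their sums. We also allow finitely many negative powers of $\e$.

\begin{theorem}\label{thm:borel}
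Let $x_0\in T$. The symbol $F(x,\nu)-F(x_0,\nu(x_0))$ is summable near $(x_0,\nu(x_0))$. Define $Z_k$ using its Borel sum. For small $\delta>0$ there are constants $C_n$ and a fixed disc about $x_0$ on which
\[
\tau_n(x)=C_n\Bigl[\sum_{|\e k-\nu(x_0)|\le\delta}Z_k(x)+\bO\bigl(e^{-cn^2}\max_k|Z_k(x)|\bigr)\Bigr].
\]
Consequently $\mathcal P_m$ and $\mathcal Q_m$ are determined on compact subsets of $T$ with error $\bO(e^{-cm^2})$, outside discs of radius $e^{-cm^2}$ about their poles.
\end{theorem}

\begin{proof}
\emph{Step 1: the periods are summable.} At $(x_0,E_B(x_0))$ all periods are imaginary. So no horizontal trajectory of $V\,d\lambda^2$ joins two zeros, and the critical trajectories cut the plane into strips and half-planes \cite[\S3]{BS}. The form $(\mathcal S-\sqrt V)\,d\lambda$ is odd and is integrable at the poles $0$ and $\infty$. Its periods are therefore linear combinations of its integrals along regular trajectories that run from pole to pole \cite[\S2]{IwN}. These trajectories persist for nearby $(x,E)$.

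Along one of them, put $\xi=\int\sqrt V\,d\lambda$. The Liouville transformation turns $\e^2\phi_{\lambda\lambda}=\tilde V\phi$ into $\e^2\phi_{\xi\xi}=(1+\e^2v)\phi$. Here $v$ is holomorphic and $\bO((1+|\xi|)^{-2})$ in a strip $|\Im\xi|<d$, uniformly in the parameters.

We argue as in \cite{DLS}. Write $\phi=e^{\xi/\e}A$ with $A(-\infty)=1$. The Borel transform $\hat A(\xi,\zeta)$ of $A-1$ satisfies
\[
\hat A(\xi,\zeta)=\frac12\int_{-\infty}^{\xi-\zeta/2}v\,d\xi'+\frac12\int_0^\zeta\int_{-\infty}^{\xi-(\zeta-\zeta')/2}v(\xi')\hat A(\xi',\zeta')\,d\xi'\,d\zeta' .
\]
Iteration gives $|\hat A|\le Ce^{C|\zeta|}$ for $|\Im\xi|+\frac12|\Im\zeta|<d$. So $\e\log A(+\infty)$, which is the integral in question, is summable.

\emph{Step 2: the normalizing factor is summable.} Let $\hat F$ be $F$ plus the asymptotic series in $\nu=\e k$ of $\e^2\log B_k$, omitting the terms independent of $\nu$. The classical expansion of the Barnes function is summable, and its sum is that function. So it suffices to treat $\hat F$. For $X=x+\e s$, identity \eqref{identity} takes the form
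\begin{equation}\label{zak}
\sum_{r\in\mathbb Z+\frac12}(-1)^{r-1/2}e^{-rb/\e}e^{\hat F(X,\nu+\e r)/\e^2}=Ne^{Es/\e}\sigma(s;x,E,\e)=:\tau(X;\nu,b).
\end{equation}
Here $\e^2\log N$ is a symbol with leading term $\hat F^0(x,\nu)$. Put $\hat\nu=\nu/\e$ and $\hat b=b/\e$. The left side of \eqref{zak} shows that
\begin{equation}\label{quasi}
\tau\mapsto-\tau\ \text{ when }\hat b\mapsto\hat b+2\pi i,\qquad
\tau\mapsto-e^{\hat b}\tau\ \text{ when }\hat\nu\mapsto\hat\nu+1 .
\end{equation}
By Lemma \ref{lem:lattice}, these two shifts are maps $\mathcal T_\gamma$. They change $\log N$ by $Es_\gamma/\e+\log\sigma'(s_\gamma)$ plus the logarithm of the multiplier in \eqref{quasi}. Both increments are summable.

To control $N$ itself we use an invariant two-form, in the spirit of \cite{ILP}. With $\varpi:=2\mu/\kappa(Y)$, the system \eqref{ode} is Hamiltonian: $\e Y'=E_\varpi$ and $\e\varpi'=-E_Y$. Consider any family of tau functions, with $\e$ among its parameters. Both $d\varpi\wedge dY$ and $d\e\wedge d\log\tau$ have $X$-derivative $\e^{-2}d\e\wedge dE$. Hence
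\[
\Omega:=d\varpi\wedge dY-d\e\wedge d\log\tau
\]
does not depend on $X$. Evaluate it for the right side of \eqref{zak} at a small fixed $s$. This gives $\Omega=\Omega_0-d\e\wedge d\log N$, where $\Omega_0$ is holomorphic in $(x,E)$ and meromorphic in $\e$.

In the coordinates $(\hat\nu,\hat b,\e)$, let $d\e\wedge(A_1\,d\hat\nu+A_2\,d\hat b)$ be the part of $\Omega$ that contains $d\e$. By \eqref{quasi}, both $A_1$ and $A_2+\hat\nu$ are invariant under the two shifts. A formal Laurent series with this invariance depends on $\e$ alone, as one sees by induction on its lowest nonconstant coefficient.

By Step 1, the coefficients of $\Omega_0$ in these coordinates are summable. So $\log N$ is a summable series plus $c_1(\e)\hat\nu+c_2(\e)\hat b+c_3(\e)$, for some formal series $c_i$. The series $c_1$ and $c_2$ are summable because the two increments of $\log N$ are. We remove $c_3$ by changing the additive constant in $\hat F$.

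\emph{Step 3: Fourier expansion.} Replace $a$, $b$ and $\e^2\log N$ by their Borel sums. The right side of \eqref{zak} is now a true function, entire in $X$ and holomorphic for $(\nu,b)$ in a fixed polydisc. Lemma \ref{lem:lattice} and the formulae for the increments of $\log N$ hold exactly, so \eqref{quasi} does too.

Therefore $\tau$ has a convergent Fourier series
\[
\tau=\sum_r(-1)^{r-1/2}e^{-r\hat b}\,Z^{(r)}(X,\nu),\qquad
Z^{(r)}(X,\nu)=Z^{(1/2)}\bigl(X,\nu+\e(r-\tfrac12)\bigr)\ \text{ for }|\e r|\le2\delta .
\]
The coefficient $Z^{(1/2)}$ is the mean of $e^{\hat b/2}\tau$ over one period in $\hat b$. Start this period at the value of $b$ for which $x=X$. Along it $s$ is bounded. So $Z^{(1/2)}$, divided by the initial value of $e^{\hat b/2}N$, is the sum of a summable symbol.

The formal identity \eqref{zak} identifies that symbol and shows that its leading term is nonzero. Thus $\hat F$ is summable, and $Z^{(r)}=\exp(\hat F(X,\nu+\e r)/\e^2)$ for $|\e r|\le2\delta$, with the Borel sum in the exponent.

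\emph{Step 4: application to $\tau_n$.} With Borel sums, Step 1 of \S\ref{sec:in} shows that the zero near the origin has defect exactly $0$. In compact subsets of $T$ the zeros of $\tau_n$ are linked by steps of length $\bO(\e)$, and each step is a map $\mathcal T_\gamma$. So there is a zero within $\bO(\e)$ of $x_0$ at which $\hat\nu\in\mathbb Z+\frac12$ and $e^{\hat b}=-1$. It follows that $\tau_n$ is exactly a constant multiple of $\sum_rZ^{(r)}$.

It remains to bound the tail. Let $b_0\in i\mathbb R$ be the value of $b$ at this zero, and let
\[
l(X):=\Re\bigl[\hat F^0(x_0,\nu(x_0))+E_B(x_0)(X-x_0)\bigr].
\]
For $|X-x_0|\le\delta_1$ and $|b-b_0|\le2\delta_1$, with $\delta_1$ small, Lemma \ref{lem:growth}(a) gives $\e^2\log|\tau|\le l(X)+C\delta_1^2$. Integrating over the lines $\Re b=\pm\delta_1$ gives
\[
\e^2\log|Z^{(r)}|\le l(X)+C\delta_1^2-\e|r|\delta_1 .
\]
On the other hand, $\e^2\log|Z^{(1/2)}|\ge l(X)-C\delta_1^2$. Take $\delta_1\le\delta/(6C)$. Then the terms with $|\e r|\ge\delta/2$ sum to $\bO(e^{-c/\e^2}|Z^{(1/2)}|)$, which proves the formula.

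By Step 4 of \S\ref{sec:in} and Lemma \ref{lem:growth}(a), the sum is bounded below by $c\max_k|Z_k|$ times $\min(1,\operatorname{dist}(x,\text{zeros})/\e)$. The last assertion now follows from Cauchy's estimate.
\end{proof}

\appendix

\section{Symbols}\label{app:symbols}

The partial sum of order $N$ of a symbol is bounded for $|\e|\le c/N$, uniformly in $N$. Conversely, by Cauchy's estimate, a formal series is a symbol if for each $N$ it agrees to order $N$ with a function having such a bound. So symbols are closed under composition and under the implicit function theorem. By the Schwarz lemma, formal identities built from these operations hold for values with negligible error.

For equations that involve $\e\partial$ we use Nagumo norms; compare \cite{CRSS}. Let $\|f\|_{\mathsf r}$ be the $\ell^1$ norm of the Taylor series of $f$ on the polydisc of radius $\mathsf r$. For fixed $\mathsf r_0,\rho>0$ put
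\[
|f|_j:=\sup_{\mathsf r_0/2\le\mathsf r<\mathsf r_0}(1-\mathsf r/\mathsf r_0)^j\|f\|_{\mathsf r},\qquad
\Bigl\|\sum_j f^j\e^j\Bigr\|:=\sum_j\frac{\rho^j}{j!}|f^j|_j .
\]
Then $|fg|_{i+j}\le|f|_i|g|_j$, and Cauchy's estimate gives $|\partial f|_{j+1}\le e(j+1)\mathsf r_0^{-1}|f|_j$. The series of finite norm form a Banach algebra of symbols, in which $\|\e\partial\|\le\delta_2:=e\rho/\mathsf r_0$.

To \emph{shrink} the algebra means to take first $\mathsf r_0$, and then $\rho/\mathsf r_0$, small. Any given symbol is then as close as we like to the value of its leading term at the center.

If $f_i$ is divisible by $\e^{j_i}$, the definition of the norm gives
\[
\|f_1\cdots f_k\|\le\frac{j_1!\cdots j_k!}{(j_1+\dots+j_k)!}\,\|f_1\|\cdots\|f_k\| .
\]
Let $H:=\sum_{j\ge1}r^{j+2}(\e\partial)^jf/(j+2)!$. Expanding $e^H$ and using this inequality bounds its norm by
\[
\sum_{k\ge0}\frac1{k!}\,[z^k]\exp\Bigl(\|f\|\,|r|^2\sum_{j\ge1}(\delta_2|r|z)^j\Bigr),
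\]
where $[z^k]$ denotes the Taylor coefficient. Estimating the coefficients at $z=1/(\sqrt{\delta_2}\,|r|)$ gives, for $\delta_2\le\frac14$,
\begin{equation}\label{expbound}
\|e^H\|\le\exp\bigl(\sqrt{\delta_2}\,(|r|+2\|f\|\,|r|^2)\bigr).
\end{equation}

\begin{lemma}\label{lem:normal}
Let $\tilde V$ be an even symbol in $\lambda$ and some parameters. Suppose that at a given point its leading term vanishes to order $d\ge0$ in $\lambda$. Then near that point there are even symbols $w$, with $w'\ne0$, and $c_0,\dots,c_{d-2}$, independent of $\lambda$, such that
\[
\tilde V=w'^2\Bigl(w^d+\sum_{j\le d-2}c_jw^j\Bigr)-\tfrac12\e^2\{w,\lambda\}.
\]
For $d=0$ this says that $\mathcal S=w'$ is a symbol.
\end{lemma}

\begin{proof}
After a holomorphic change of $\lambda$, the leading term equals $\lambda^d$ at the given parameter value. Fix the radius in $\lambda$. Rescaling the parameters and decreasing $\rho$ makes $\|\tilde V-\lambda^d\|$ arbitrarily small.

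Write $w=\lambda+w_0+\int_0^\lambda f$, omitting $w_0$ if $d=0$. The term $\e^2\{w,\lambda\}$ is a holomorphic function of small $f$, with norm $\bO(\rho^2)$. The linear part of the remaining terms is
\[
(f,w_0,c_j)\longmapsto2\lambda^df+d\,\lambda^{d-1}\Bigl(w_0+\int_0^\lambda f\Bigr)+\sum_{j\le d-2}c_j\lambda^j .
\]
It sends $f=\lambda^j$ to $(2+d/(j+1))\lambda^{d+j}$, so it has a bounded inverse. The contraction mapping principle gives the solution, and uniqueness shows that it is even.
\end{proof}

\section{Local behavior of tau functions}

\begin{lemma}\label{lem:growth}
Fix a compact set of points $(x,E)$ and a large constant $M$. Consider a tau function that either has a zero with data $(x,E)$, or has the value $E$ and $|Y|\le M$ at the point $x$. Write $\tau(x+\e s)={\rm const}\cdot e^{Es/\e}\sigma(s)$, normalized by $\sigma'(0)=1$ or $\sigma(0)=1$ respectively. There are $\delta_0>0$ and $C$ such that the following hold for complex $\e$ with $|\e|(1+|s|)\le\delta_0$.
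\begin{enumerate}
\item[(a)] The function $\sigma$ is holomorphic in $s$, $\e$ and the initial data. Its zeros are at least $1/C$ apart, and
\[
\bigl|\log|\sigma(s)|-\log\min(1,\operatorname{dist}(s,\text{\rm zeros}))\bigr|\le C(1+|s|^2).
\]
\item[(b)] Every such $s$ is within $\frac12$ of a point where $|Y|\le M$. At those points, $|E(x+\e s)-E|\le C|\e|(1+|s|)$.
\item[(c)] In type I, replace the hypotheses by $|x|\le\varrho^4$, $|E|\le\varrho^6$, $|Y|\le M\varrho^2$ and $|\e|(1+\varrho|s|)\le\delta_0\varrho^5$. Then $|\sigma|\le Ce^{C\varrho^2|s|^2}$, with an extra factor $1/\varrho$ when $\sigma(0)=0$. Part {\rm(b)} holds with distance $1/(2\varrho)$, with $|Y|\le M\varrho^2$, and with the bound $C|\e|\varrho(1+\varrho|s|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the variable $s$ the system is
\[
Y_s=\mu,\qquad \mu_s=\tfrac12P_\lambda(Y),\qquad E_s=-\e Y,\qquad x_s=\e .
\]
It is regular at $\e=0$, and for every $\e$ the function $\sigma$ is entire with simple zeros. Continuation along paths that avoid the zeros, together with Cauchy's formula, gives holomorphic dependence on $\e$ and on regular initial values. At $\e=0$ the position and data of a zero are local coordinates on the space of initial values. The same is then true for small $\e$, which gives holomorphic dependence on the data of a zero.

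At $\e=0$ we have $(Y^{-1/2})_s=\pm1+\bO(1/Y)$. So for large $M$ every disc of radius $\frac12$ contains a point with $|Y|<M$. By compactness, (a) and (b) hold for $|s|\le3$ and small $\e$, uniformly on a neighborhood of the given compact set.

Now follow the segment from $0$ to $s$ in steps of length at most $2$, restarting each time at a point where $|Y|\le M$. One step $\Delta s$ changes $E$ by $\bO(\e)$. It changes $\log|\tau|$ by $\Re(E\,\Delta s/\e)+\bO(1)$, where $E$ is the current value. For small $\delta_0$ the point $(x,E)$ stays in the chosen neighborhood. Summing over the $\bO(1+|s|)$ steps proves (a) and (b).

Part (c) follows because the type I system is invariant under
\[
(s,Y,\mu,x,E,\e)\mapsto(\varrho^{-1}s,\ \varrho^2Y,\ \varrho^3\mu,\ \varrho^4x,\ \varrho^6E,\ \varrho^5\e).\qedhere
\]
\end{proof}

\end{document}
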